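\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{note}{Notation}

\newcommand{\F}{\mathbb F}
\newcommand{\mc}{\mathcal}
\newcommand{\Ki}{K_\infty}
\numberwithin{equation}{section}

\begin{document}
\title[The large sieve with power moduli]{The exact loss in the large sieve with power moduli over $\F_q[t]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta_k(Q,N)$ be the best constant in the large sieve inequality over $\F_q[t]$ for sums of length $N$ and moduli $f^k$, $|f|\le Q$. For fixed $q$ and fixed $k\ge2$ prime to $q$, we prove that
\[\sup_N\frac{\Delta_k(Q,N)}{Q^{k+1}+N}=k^{(1+o(1))\log Q/\log\log Q}.\]
The previous upper bound, due to Bag, Baier, Chakraborty and Lynch, was $Q^{o(1)}$ with no rate. We deduce the result from an analogue of Wigert's divisor bound for arbitrary polynomial systems over $\F_q[t]$.
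\end{abstract}

\maketitle

\section{Introduction}

Let $A=\F_q[t]$, where $q$ is a power of the prime $p$, and let $|f|=q^{\deg f}$. For powers $Q$, $N$ of $q$ and monic $g\in A$, let $\Delta_k(Q,N,g)$ be the least number such that
\[
\sum_{\substack{f\text{ monic}\\ |f|\le Q}}\ \sum_{\substack{|a|<|gf^k|\\ (a,gf)=1}}
\Bigg|\sum_{|\nu|<N}c_\nu\, e\Big(\frac{a\nu}{gf^k}\Big)\Bigg|^2
\le \Delta_k(Q,N,g)\sum_{|\nu|<N}|c_\nu|^2
\]
for all complex $c_\nu$. We omit $g$ when $g=1$. The analogue for $A$ of a conjecture of Zhao \cite{zhao} is the bound
\begin{equation}\label{zhao}
\Delta_k(Q,N)\ll Q^\varepsilon(Q^{k+1}+N).
\end{equation}
For the problem over the integers, see \cite{bz}, \cite{bclz} and \cite[Section 1.5]{bbcl}.

Bag, Baier, Chakraborty and Lynch \cite{bbcl} have recently shown that \eqref{zhao} is true precisely when $p\nmid k$. More generally, write $k=uv$, where $u\ge1$ is a power of $p$ and $p\nmid v$. They obtain
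\[\Delta_k(Q,N)=Q^{o(1)}\big(Q^{k+1}+Q^{v+1}N^{1-1/u}+N\big),\]
and they remove the factor $Q^{o(1)}$ when $v=1$. For $v\ge2$ their argument gives no rate for this factor, and their explicit bound for $p\nmid k$ loses the fixed power $Q^{\log_qk}$. On the other hand, a loss of $\exp(c\log Q/\log\log Q)$ is known to occur for $k=2$ and odd $q$ \cite{bs}, and more generally when $k\mid q-1$ \cite[Proposition 4.7]{bbcl}.

We determine the size of the loss, including the constant in the exponent.

\begin{thm}\label{thm1}
Fix $q$ and $k=uv$ as above, with $v\ge2$, and let $L=\log Q/\log\log Q$. As $Q\to\infty$ we have
\begin{equation}\label{main}
\Delta_k(Q,N,g)\le v^{(1+o(1))L}\big(|g|Q^{k+1}+|g|^{1/u}Q^{v+1}N^{1-1/u}+N\big),
\end{equation}
uniformly in $N$ and $g$. For $g=1$ and $N=Q^{k+u}$, \eqref{main} holds with equality.
\end{thm}

For squares in odd characteristic the loss is thus $2^{(1+o(1))L}$, which is Wigert's maximal order for the divisor function \cite{wig}. The upper bound comes from a general counting theorem. Write $\Ki=\F_q((1/t))$ and
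\[A_n=\{x\in A:\deg x<n\},\qquad \|\xi\|=\min_{a\in A}|\xi-a|\quad(\xi\in\Ki).\]

\begin{thm}\label{thm2}
Let $r,s,k\ge1$, and let $\Psi_1,\dots,\Psi_r\in\Ki[X_1,\dots,X_s]$ have degree at most $k$. Let $n\ge3$ and $d,n_1,\dots,n_r\ge0$ be integers with
\[sn\le n_1+\dots+n_r\le sn+d.\]
Let $\mc S$ be a nonempty set of points $x\in A_n^s$ satisfying
\begin{equation}\label{ineq}
\|\Psi_j(x)\|<q^{-n_j}\qquad(1\le j\le r).
\end{equation}
Suppose that for each $x\in\mc S$ the linearized system
\begin{equation}\label{lin}
\|\nabla\Psi_j(x)\cdot\dot x\|<q^{-n_j}\qquad(1\le j\le r)
\end{equation}
has at most $q^d$ solutions $\dot x\in A_n^s$. Then
\[\log_q\#\mc S\le\frac{sn\log k}{\log n}+O_{r,s,k}\Big(d+\frac{n\log\log n}{(\log n)^2}\Big).\]
\end{thm}

When $d=0$, \eqref{ineq} amounts to $sn$ equations of degree at most $k$ in $sn$ unknowns over $\F_q$, and $\mc S$ consists of simple solutions. B\'ezout's theorem gives $\#\mc S\le k^{sn}$. Theorem \ref{thm2} divides this exponent by $(1+o(1))\log_qn$. There is a similar result for equations.

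\begin{thm}\label{thm3}
Let $G_1,\dots,G_r\in A[X_1,\dots,X_s]$ have degree at most $k$, and let $n\ge3$ and $d\ge0$ be integers. Let $\mc S\subset A_n^s$ be a nonempty set of common zeros of the $G_j$. Suppose that for each $x\in\mc S$ at most $q^d$ vectors $\dot x\in A_n^s$ satisfy $\nabla G_j(x)\cdot\dot x=0$ for all $j$. Then
\[\log_q\#\mc S\le d+\frac{sn\log k}{\log n}+O_{s,k}\Big(\frac{n\log\log n}{(\log n)^2}\Big).\]
\end{thm}

We use auxiliary polynomials in the unknowns and their Hasse derivatives with respect to $t$. Such derivatives also enter the auxiliary function of \cite{bbcl} and the interpolation method of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{bcpzz}. Weighting derivatives by their order, with the resulting gain of a harmonic sum, goes back to Green and Griffiths \cite{gg}; see also Demailly \cite{dem}. The sharp constant comes from Lemma \ref{key}, in which we adjoin a few free unknowns and tie them to $x$ by one congruence, to a modulus as large as $\#\mc S$. In deducing Theorem \ref{thm1} we use the observation of \cite[Section 4]{bbcl} that reduced fractions give simple solutions. The factor $g$ is handled by the dilation in Baker \cite[Lemma 2]{baker}, which is credited there to Maynard.

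\begin{note}
We write $K=\F_q(t)$ and extend $|\cdot|$ to $\Ki$. The character $e(\xi)$ is a fixed nontrivial additive character of $\F_q$, evaluated at the coefficient of $t^{-1}$ in $\xi$. A prime is a monic irreducible polynomial; there are at least $q^j/(2j)$ primes of degree $j$. Logarithms without a subscript are natural.

For $\xi=\sum_j\xi_jt^j\in\Ki$, the $i$-th Hasse derivative is $\xi^{[i]}=\sum_j\binom ji\xi_jt^{j-i}$. We have $|\xi^{[i]}|\le|\xi|$, and $\xi^{[i]}\in A$ when $\xi\in A$. Given $m\ge1$, we put $\mc R=\Ki[U]/(U^m)$ and
\[\mc J\xi=\xi(t+U)=\sum_{0\le i<m}\xi^{[i]}U^i\in\mc R.\]
The map $\mc J:\Ki\to\mc R$ is a ring homomorphism. We apply it to vectors and matrices entry by entry.
\end{note}

\section{Auxiliary polynomials}

Throughout this section $\mc S$ is as in Theorem \ref{thm2}.

\begin{lem}\label{mahler}
Let $\mu_1,\dots,\mu_w$ be integers, and give $\Ki^w$ the norm $\max_iq^{\mu_i}|\xi_i|$. For $T\in GL_w(\Ki)$, the lattice $TA^w$ has an $A$-basis whose norms have product $q^{\mu_1+\dots+\mu_w}|\det T|$.
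\end{lem}

\begin{proof}
The result is Mahler's \cite{mah}, and we recall the argument. After multiplying the $i$-th row of $T$ by $t^{\mu_i}$, we may take every $\mu_i=0$. For any basis, the product of the norms is a power of $q$ not less than $|\det T|$. Choose a basis for which it is least. If the vectors of leading coefficients satisfied a linear relation over $\F_q$, the longest basis vector in the relation could be shortened by adding an $A$-linear combination of the others. So these vectors are independent, and the product equals $|\det T|$.
\end{proof}

\begin{lem}\label{tangent}
For each $x\in\mc S$ there are $s+r$ linearly independent vectors $(\dot x,\dot y)\in A^s\times\Ki^r$ such that, for all $i$ and $j$,
\[\dot y_j+\nabla\Psi_j(x)\cdot\dot x\in A,\qquad|\dot x_i|\le q^{n+2d},\qquad|\dot y_j|\le q^{-n_j+2d}.\]
\end{lem}

\begin{proof}
The vectors satisfying the first condition form a lattice of determinant $1$. Give it the norm $\max_{i,j}(q^{-n}|\dot x_i|,q^{n_j}|\dot y_j|)$. Lemma \ref{mahler} provides a basis with norms $q^{e_1},\dots,q^{e_{s+r}}$, where
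\[\sum_he_h=\sum_jn_j-sn\le d.\]
A lattice vector of norm less than $1$ is determined by $\dot x$, which is a solution of \eqref{lin} in $A_n^s$. Combinations of the basis vectors with $e_h<0$ give $\prod_hq^{\max(0,-e_h)}$ such vectors. Hence $\sum_h\max(0,-e_h)\le d$, and every $e_h$ is at most $2d$.
\end{proof}

\begin{lem}\label{hash}
Let $b$ be a positive integer with $q^b\le\#\mc S$. There are a prime $M$ of degree $b$ and a linear form
\[\ell(x)=x_1+\ell_2x_2+\dots+\ell_sx_s\qquad(\ell_i\in A)\]
which takes at least $q^b/(4n)$ values modulo $M$ on $\mc S$.
\end{lem}

\begin{proof}
Choose $M$, and then the $\ell_i$ modulo $M$, uniformly at random. Let $x,x'$ be distinct points of $\mc S$. At most $n/b$ primes of degree $b$ divide $x-x'$, so $M$ does so with probability at most $2nq^{-b}$. For any other $M$, the probability that $\ell(x)\equiv\ell(x')\pmod M$ is at most $q^{-b}$. Thus for some choice the number of pairs $(x,x')\in\mc S^2$ with $\ell(x)\equiv\ell(x')\pmod M$ is at most
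\[\#\mc S+3nq^{-b}(\#\mc S)^2\le4nq^{-b}(\#\mc S)^2.\]
Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lem}\label{monomials}
Assign positive weights to $V$ variables, and let $D>0$. For a variable of weight $\lambda$, the sum of its exponents in all monomials of weight at most $D$ is a nonincreasing function $E(\lambda)$ of $\lambda$ alone. There is a number $I>0$, independent of $\lambda$, such that
\[\frac1\lambda-\frac{V+1}D\le\frac{E(\lambda)}I\le\frac1\lambda.\]
\end{lem}

\begin{proof}
Let $w(y)$ count the monomials of weight at most $y$, and put $I=\int_0^Dw(y)\,dy$. We have $E(\lambda)=\sum_{i\ge1}w(D-i\lambda)$, which gives the first assertion. Since $w$ is nondecreasing,
\[I/\lambda-w(D)\le E(\lambda)\le I/\lambda.\]
The sum of the weights of the monomials counted by $w(D)$ equals $Dw(D)-I$. It also equals the sum of $\lambda E(\lambda)$ over all variables, which is at most $VI$. Therefore $w(D)\le(V+1)I/D$.
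\end{proof}

For the next lemma, let $c$, $m$, $J$ and $D$ be positive integers with $D\ge c$, and put $R=s+r+J$. We identify $\mc R^R$ with $\Ki^{Rm}$ by taking coefficients of the powers $U^i$, $0\le i<m$. The resulting coordinates are denoted by
\[X_{h,i}\ \ (1\le h\le s),\qquad Y_{h,i}\ \ (1\le h\le r),\qquad Z_{h,i}\ \ (1\le h\le J).\]
We give $X_{h,i}$ and $Z_{h,i}$ the weight $i+c$, and $Y_{h,i}$ the weight $i+kc$. With $E(\lambda)$ as in Lemma \ref{monomials} for these $Rm$ variables, let
\[E_X=\sum_{0\le i<m}E(i+c),\qquad E_Y=\sum_{0\le i<m}E(i+kc).\]
Note that $E_X>0$ and $E_Y\le E_X$.

\begin{lem}\label{key}
Let $b$ and $\delta$ be positive integers with $q^b\le\#\mc S$ and $q^\delta>4nD$. Then
\[b\le sn\Big(1-\frac{E_Y}{E_X}\Big)+Jm\delta+(r+s)\big(\lceil b/J\rceil+2d\big).\]
\end{lem}

\begin{proof}
Put $\kappa=\lceil b/J\rceil$ and $\tau=m\delta$. Take $M$ and $\ell$ from Lemma \ref{hash}, and define
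\[\sigma(z)=z_1+t^\kappa z_2+\dots+t^{(J-1)\kappa}z_J.\]
The form $\sigma$ maps $A_\kappa^J$ onto $A_{J\kappa}$, so it represents every residue modulo $M$ on $A_\kappa^J$.

\smallskip
\emph{Step 1. A family of integral points.}
By averaging over $\gamma$ modulo $M$, we find $\gamma\in A$ for which the set
\[\mc Z=\{z\in A_\tau^J:\gamma+\sigma(z)\equiv\ell(x)\ (\operatorname{mod}M)\text{ for some }x\in\mc S\}\]
satisfies
\begin{equation}\label{dense}
\#\mc Z\ge q^{J\tau}/(4n).
\end{equation}
Write $\Psi=(\Psi_1,\dots,\Psi_r)$, and define a polynomial map of $\Ki^R$ to itself by
\[\Phi(x,y,z)=\Big(\frac{\ell(x)-\gamma-\sigma(z)}M,\ x_2,\dots,x_s,\ y+\Psi(x),\ z\Big).\]
Let $\rho_1,\dots,\rho_R$ be the list consisting of $q^n$ repeated $s$ times, then $q^{-n_1},\dots,q^{-n_r}$, then $q^\tau$ repeated $J$ times.

For each $z\in\mc Z$ fix a corresponding $x\in\mc S$. By \eqref{ineq} there is $y\in\Ki^r$ with $|y_j|<q^{-n_j}$ and $y+\Psi(x)\in A^r$. The point $\theta=\theta(z)=(x,y,z)$ then satisfies
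\begin{equation}\label{point}
|\theta_h|\le\rho_h\quad(1\le h\le R),\qquad\omega(z):=\Phi(\theta(z))\in A^R.
\end{equation}

Applying $\mc J$ to the coefficients of $\Phi$, we obtain a polynomial map $\Phi^\#$ of $\mc R^R$ to itself, which we regard as a polynomial map of $\Ki^{Rm}$. Since $\mc J$ is a ring homomorphism, $\Phi^\#(\mc J\theta)=\mc J\omega(z)$. For the same reason, the differential of $\Phi^\#$ at $\mc J\theta$ is multiplication by $\mc J(\Phi'(\theta))$, where $\Phi'$ is the Jacobian matrix.

\smallskip
\emph{Step 2. A basis of small polynomials.}
Let $W$ be the $A$-module of polynomials in the $Rm$ variables that have coefficients in $A$ and weight at most $D$. Let $w$ be its rank.

The coefficient of $U^i$ in a product of at most $k$ of the expressions $\sum_jX_{h,j}U^j$ has weight at most $i+kc$. This remains true after multiplication by an element of $\mc R$. Similarly, the coefficient of $U^i$ in an $\mc R$-affine combination of the expressions $\sum_jX_{h,j}U^j$ and $\sum_jZ_{h,j}U^j$ has weight at most $i+c$. Hence the substitution $F\mapsto F\circ\Phi^\#$ maps $W\otimes\Ki$ to itself.

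List the variables with the $Z_{h,i}$ first, then the $X_{h,i}$ with $h\ge2$, then $X_{1,0},\dots,X_{1,m-1}$, and finally the $Y_{h,i}$. The substitution sends each variable to a constant multiple of itself plus a polynomial in earlier variables. The constant is $1/M$ for the $X_{1,i}$, and $1$ otherwise. So the matrix of the substitution is triangular when monomials are ordered lexicographically, and its determinant is $M^{-E_X}$.

Attach the radius $\rho_h$ to each of the $m$ variables belonging to the $h$-th coordinate of $\mc R^R$. The size of a term of a polynomial is the absolute value of its coefficient times the value of its monomial at these radii. Let $H(F)$ be the greatest size of a term of $F\circ\Phi^\#$. By Lemma \ref{mahler}, $W$ has a basis $F_1,\dots,F_w$ with
\begin{equation}\label{volume}
\begin{split}
\sum_{\nu=1}^w\log_qH(F_\nu)&=(sn+J\tau-b)E_X-(n_1+\dots+n_r)E_Y\\
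&\le(sn+J\tau-b)E_X-snE_Y.
\end{split}
\end{equation}

\smallskip
\emph{Step 3. Small polynomials vanish to high order.}
For $0\ne F\in W\otimes K$, let $\operatorname{ord}F$ be the least order of vanishing of $F$ at the points $\mc J\omega(z)$, $z\in\mc Z$. We claim that
\begin{equation}\label{liouville}
\log_qH(F)\ge-(\kappa+2d)\operatorname{ord}F\qquad(0\ne F\in W).
\end{equation}
Choose $z\in\mc Z$ for which the order at $\mc J\omega(z)$ is $j=\operatorname{ord}F$, and write $\theta=\theta(z)$. The Taylor expansion of $F$ at $\mc J\omega(z)$ begins with a nonzero form $F^*$ of degree $j$, whose coefficients lie in $A$.

We construct $R$ vectors $(\dot x,\dot y,\dot z)$. First, extend each of the $s+r$ vectors of Lemma \ref{tangent} by some $\dot z\in A_\kappa^J$ with $\sigma(\dot z)\equiv\ell(\dot x)\pmod M$. Next, for each of the $J$ standard basis vectors $\mathbf e$ of $A^J$, take $\dot x=0$, $\dot y=0$, and some $\dot z\in t^\kappa\mathbf e+A_\kappa^J$ with $\sigma(\dot z)\equiv0\pmod M$. These last $J$ vectors are independent, as their leading coefficients show. Hence the matrix $T$ having all $R$ vectors as columns is nonsingular. The entries in its $h$-th row have absolute value at most $q^{\kappa+2d}\rho_h$. By construction, the nonsingular matrix $T_1=\Phi'(\theta)T$ has entries in $A$.

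Put $\eta=t^{-\kappa-2d}$, and consider the polynomial
\[G(\Xi)=F\circ\Phi^\#\big(\mc J\theta+\eta(\mc JT)\Xi\big)\]
in the $Rm$ coordinates of $\Xi\in\mc R^R$. Hasse derivatives do not increase absolute values. By \eqref{point} and the bound for $T$, each variable of $F\circ\Phi^\#$ is therefore replaced by an affine form whose coefficients are bounded by the radius of that variable. So all coefficients of $G$ have absolute value at most $H(F)$.

By the description of the differential in Step 1, the part of $G$ of degree $j$ is
\[\eta^jF^*\big((\mc JT_1)\Xi\big).\]
As a linear map of $\Ki^{Rm}$, $\mc JT_1$ is invertible and has entries in $A$. Thus $F^*((\mc JT_1)\Xi)$ is a nonzero form with coefficients in $A$. It follows that $H(F)\ge|\eta|^j$, which is \eqref{liouville}.

\smallskip
\emph{Step 4. A bound for the orders.}
Let $\deg'F$ be the total degree of $F$ in the variables $X_{h,i}$ and $Y_{h,i}$. We claim that
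\begin{equation}\label{zero}
\operatorname{ord}F\le\deg'F\qquad(0\ne F\in W\otimes K).
\end{equation}
Fix a prime $P$ of degree $\delta$. If $\xi\in A$ and $P\mid\xi^{[i]}$ for $0\le i<m$, then every root of $P$ is a zero of $\xi$ of order at least $m$. Since $P$ is separable, $P^m\mid\xi$. Hence $z\mapsto\mc Jz\bmod P$ is a bijection from $A_\tau^J$ to $(A/P)^{Jm}$.

Regard $F$ as a polynomial in the $X_{h,i}$ and $Y_{h,i}$, and let $C(Z)$ be one of its nonzero coefficients. After scaling, $C$ has coefficients in $A$ and is nonzero modulo $P$. Its degree is at most $D$. By the Schwartz--Zippel lemma \cite{sch}, it vanishes on a proportion at most $Dq^{-\delta}<1/(4n)$ of $(A/P)^{Jm}$. In view of \eqref{dense}, $C(\mc Jz)\ne0$ for some $z\in\mc Z$. The restriction of $F$ to the affine subspace $Z=\mc Jz$ is then nonzero and has degree at most $\deg'F$. This subspace contains $\mc J\omega(z)$, and \eqref{zero} follows.

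For an integer $\mu\ge0$, the polynomials with $\operatorname{ord}F>\mu$, together with $0$, form a subspace of $W\otimes K$. By \eqref{zero}, it has trivial intersection with the span of the monomials with $\deg'\le\mu$. Therefore the number of $\nu$ with $\operatorname{ord}F_\nu>\mu$ is at most the number of monomials in $W$ with $\deg'>\mu$. Summing over $\mu$, we obtain
\begin{equation}\label{orders}
\sum_{\nu=1}^w\operatorname{ord}F_\nu\le sE_X+rE_Y\le(r+s)E_X.
\end{equation}

Together, \eqref{volume}, \eqref{liouville} and \eqref{orders} give
\[-(\kappa+2d)(r+s)E_X\le(sn+J\tau-b)E_X-snE_Y.\]
The lemma follows on dividing by $E_X$.
\end{proof}

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $b=\lfloor\log_q\#\mc S\rfloor$, so that $b\le sn$. We may assume that $b\ge1$ and that $n$ is large in terms of $r$, $s$ and $k$. We apply Lemma \ref{key} with
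\begin{gather*}
c=\lceil\log n\rceil,\qquad J=\lceil(\log n)^2\rceil,\qquad m=\lceil n(\log n)^{-5}\rceil,\\
D=n^3,\qquad\delta=\lceil\log_2(5n^4)\rceil.
\end{gather*}
Both $Jm\delta$ and $\lceil b/J\rceil$ are $O(n(\log n)^{-2})$, so
\begin{equation}\label{almost}
b\le sn(1-E_Y/E_X)+O\big(d+n(\log n)^{-2}\big).
\end{equation}
Write
\[h_X=\sum_{0\le i<m}\frac1{i+c},\qquad h_Y=\sum_{0\le i<m}\frac1{i+kc}.\]
Comparison with integrals gives
\[h_X=\log n+O(\log\log n),\qquad h_X-h_Y=\log k+O(1/\log n).\]
Since $m(Rm+1)/D\le1/n$, Lemma \ref{monomials} shows that $E_X\le Ih_X$ and $E_Y\ge I(h_Y-1/n)$. Consequently
\[1-\frac{E_Y}{E_X}\le\frac{h_X-h_Y+1/n}{h_X}=\frac{\log k}{\log n}+O\Big(\frac{\log\log n}{(\log n)^2}\Big).\]
Inserting this in \eqref{almost} gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We may assume that $d\le sn$. Choose $\alpha_1,\dots,\alpha_r$, $\beta_1,\dots,\beta_s$ and $\gamma$ independently and uniformly from $\{\xi\in\Ki:|\xi|<1\}$. Put
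\[\Psi_1=\gamma+\sum_i\beta_iX_i,\quad n_1=d+2,\qquad\Psi_2=\sum_j\alpha_jG_j,\quad n_2=sn-d.\]
Fix $x\in\mc S$ and $0\ne\dot x\in A_n^s$. The probability that $\dot x$ satisfies \eqref{lin} for $\Psi_1$ and $\Psi_2$ is $q^{-d-2}$ if every $\nabla G_j(x)\cdot\dot x$ vanishes, and $q^{-sn-2}$ otherwise. So \eqref{lin} has only the zero solution with probability at least $1-2q^{-2}\ge1/2$. This event does not involve $\gamma$. Given the $\alpha_j$ and $\beta_i$, the point $x$ satisfies \eqref{ineq} with probability $q^{-d-2}$.

For some choice of the parameters, therefore, at least $\frac12q^{-d-2}\#\mc S$ points have both properties. Theorem \ref{thm2} applies to these points with $2$ in place of both $r$ and $d$.
\end{proof}

The second term in Theorem \ref{thm3} is best possible for $s=k=2$. To see this, take $\lambda=\lceil\log_q4n\rceil$ and $j=\lfloor(n-1)/\lambda\rfloor$, and let $B$ be a product of $2j$ distinct primes of degree $\lambda$. The equation $x_1x_2=B$ has at least $\binom{2j}j=2^{(2+o(1))n/\log_qn}$ solutions in $A_n^2$, and they satisfy the hypothesis with $d=\lambda$.

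\section{Proof of Theorem \ref{thm1}}

In this section $q$ and $k=uv$ are fixed, $v\ge2$, and $o(1)$ refers to $Q\to\infty$.

\begin{lem}\label{gram}
Let $\mc M(\alpha)$ be the number of pairs $(a,f)$ in the definition of $\Delta_k(Q,N,g)$ for which $|a/(gf^k)-\alpha|<1/N$. Then
\[\Delta_k(Q,N,g)=N\max_{\alpha\in\Ki}\mc M(\alpha).\]
\end{lem}

\begin{proof}
We follow \cite[Lemma 2.2]{bbcl}. For $|\xi|,|\xi'|<1$, the sum $\sum_{|\nu|<N}e(\nu(\xi-\xi'))$ is $N$ if $|\xi-\xi'|<1/N$, and $0$ otherwise. The Gram matrix of the characters in question is therefore block diagonal, with one block for each occupied ball of radius $1/N$. All entries of a block equal $N$, and $\Delta_k(Q,N,g)$ is the largest eigenvalue.
\end{proof}

\begin{lem}\label{cluster}
Let $\beta\in\Ki$, and let $h\ge1$ and $0\le n\le\log_qQ$ be integers. The number of coprime pairs $(a,f)$, with $f$ monic of degree $n$ and
\begin{equation}\label{near}
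|a-\beta f^k|<q^{-h},
\end{equation}
is at most $v^{(1+o(1))L}(1+q^{n-h/u})$, uniformly in $\beta$, $h$ and $n$.
\end{lem}

\begin{proof}
Since $f$ determines $a$, we may assume that $n\ge3$. Write
\[a=\sum_{0\le j<u}t^ja_j^u,\qquad\beta=\sum_{0\le j<u}t^j\beta_j^u\qquad(a_j\in A,\ \beta_j\in\Ki).\]
Then $a-\beta f^k=\sum_jt^j(a_j-\beta_jf^v)^u$. The nonzero terms have distinct degrees, so \eqref{near} gives
\[|a_j-\beta_jf^v|<q^{-h'}\quad(0\le j<u),\qquad h'=\min(n,\lfloor h/u\rfloor).\]
No prime factor of $f$ divides every $a_j$.

Let $\lambda=\lceil\log_qn\rceil$. Choose $w_0,\dots,w_{u-1}\in A_\lambda$ independently and uniformly, and put $a'=\sum_jw_ja_j$ and $\beta'=\sum_jw_j\beta_j$. A prime power $P^i$ dividing $f$ divides $a'$ with probability at most $\max(|P|^{-i},q^{-\lambda})$. Since $\sum_{\deg P^i=j}\deg P=q^j$, the mean value of $\deg(a',f)$ is at most $\lambda+nq^{-\lambda}\le\lambda+1$. We may therefore fix the $w_j$ so that
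\begin{equation}\label{gcd}
\deg(a',f)\le2\lambda+2
\end{equation}
for at least half of our pairs, and we retain only these.

The fractions $a'/f^v$ lie in the open ball of radius $q^{\lambda-h'-vn}$ about $\beta'$. Divide it into $q^{n+\lambda-h'}$ open balls of radius $q^{-(v+1)n}$. The fractions in one of these balls, with centre $\gamma$, satisfy $|a'-\gamma f^v|<q^{-n}$. Thus $x=f-t^n$ satisfies \eqref{ineq} with $r=s=1$, $n_1=n$ and $\Psi_1(X)=\gamma(t^n+X)^v$.

Let $\dot x\in A_n$ satisfy \eqref{lin}, so that $|\dot a-v\gamma f^{v-1}\dot x|<q^{-n}$ for some $\dot a\in A$. The polynomial
\[\dot af-va'\dot x=f(\dot a-v\gamma f^{v-1}\dot x)-v\dot x(a'-\gamma f^v)\]
has absolute value less than $1$, and hence vanishes. As $p\nmid v$, it follows that $f/(a',f)$ divides $\dot x$. By \eqref{gcd} there are at most $q^{2\lambda+2}$ such $\dot x$.

We apply Theorem \ref{thm2} with $d=2\lambda+2$ and with $v$ in place of $k$. The number of $f$ belonging to each small ball is at most
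\[q^{n\log v/\log n+O(n\log\log n/(\log n)^2)}\le v^{(1+o(1))L}.\]
The number of small balls is $O(n(1+q^{n-h/u}))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Consider the pairs counted by $\mc M(\alpha)$ with $\deg f=n$. We dilate by $g$, as in \cite[Lemma 2]{baker}. The pairs then satisfy \eqref{near} with
\[\beta=g\alpha,\qquad q^h=\frac N{|g|q^{kn}}.\]
If $h\le0$, each $f$ admits at most $q^{-h}$ numerators, and there are at most $|g|q^{(k+1)n}/N$ pairs. If $h\ge1$, Lemma \ref{cluster} bounds their number by
\[v^{(1+o(1))L}\big(1+|g|^{1/u}q^{(v+1)n}N^{-1/u}\big).\]
Summing over $0\le n\le\log_qQ$ and using Lemma \ref{gram}, we obtain \eqref{main}.

For the lower bound we use the construction of \cite{bs} and \cite[Examples 3.6]{bbcl}, with primes whose residue fields contain the $v$-th roots of unity. Write $Q=q^n$ with $n$ large. Let $\lambda$ be the least positive integer with $q^\lambda\ge2n$ and $q^\lambda\equiv1\pmod v$, so that $\lambda=\log_qn+O(1)$. Let $B$ be a product of $\lfloor n/\lambda\rfloor$ distinct primes of degree $\lambda$, multiplied by the power of $t$ that makes $\deg B=n$. By the Chinese remainder theorem, at least
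\[v^{\lfloor n/\lambda\rfloor}=v^{(1+o(1))L}\]
monic polynomials $f$ of degree $n$ satisfy $f^v\equiv1\pmod B$.

For each of them, $a=(f^v-1)/B$ is prime to $f$, and
\[\frac{a^u}{f^k}=\Big(\frac1B-\frac1{Bf^v}\Big)^u.\]
The series $1/(Bf^v)$ all have leading term $t^{-(v+1)n}$. Any two of the fractions $a^u/f^k$ therefore differ by less than $Q^{-(v+1)u}=Q^{-k-u}$. Lemma \ref{gram} now gives
\[\Delta_k(Q,Q^{k+u})\ge v^{(1+o(1))L}Q^{k+u}.\]
For $g=1$ and $N=Q^{k+u}$, the sum in parentheses in \eqref{main} is at most $3Q^{k+u}$. This establishes the equality.
\end{proof}

\end{document}
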